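# A short arithmetic proof of the Buse–Pinsonnault packing formulas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buse and Pinsonnault determined how large $k\ge 8$ equal, disjoint symplectic balls can be in a rational ruled symplectic 4-manifold. We give a short proof of their formulas, for both sphere bundles, by directly solving the Diophantine minimization problem to which Biran reduced the question. For $S^2\times S^2$, the odd case follows from Cauchy–Schwarz and concavity, and the even case from Vieta jumping on one quadratic equation.

## 1. Introduction

Up to scale, every rational ruled symplectic 4-manifold is one of the following. In both cases the fibres have area 1.

- $M^0_\mu$, for $\mu\ge1$: the product $S^2\times S^2$, with base of area $\mu$.
- $M^1_\mu$, for $\mu>0$: the nontrivial bundle, with a $(-1)$-section of area $\mu$.

Let $w_k(M)$ be the supremum of the $c$ such that $k$ disjoint balls of capacity $c=\pi r^2$ embed symplectically in $M$. The volume of $M^\tau_\mu$ and the resulting upper bound on $w_k$ are
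$$\nu=\mu+\frac\tau2,\qquad c_{\rm vol}=\sqrt{\frac{2\nu}{k}}.$$
The $k$-th packing number is $(w_k/c_{\rm vol})^2$. For $k\le7$ it is determined by a finite list of exceptional classes and is tabulated in [Sch]. Throughout, $k\ge8$.

**Theorem A** (Buse–Pinsonnault). *Let $\mu\ge1$.*

*(i) If $k=2p+1\ge9$, then*
$$w_k(M^0_\mu)=\begin{cases}c_{\rm vol},&\mu\le p+1-\sqrt k,\\ (\mu+p)/k,& p+1-\sqrt k\le\mu\le p+1,\\ 1,&\mu\ge p+1.\end{cases}$$

*(ii) If $k=2p\ge8$, define*
$$a_0=0,\quad a_1=1,\quad a_{n+1}=(p-2)a_n-a_{n-1}+1,$$
*and put $\gamma_n=a_n+a_{n+1}$ and $\delta_n=\gamma_n/\gamma_{n-1}$. Then $\delta_n$ decreases strictly from $\delta_1=p$ to the limit $\lambda=\frac12\big(p-2+\sqrt{p^2-4p}\big)$, and*
$$w_k(M^0_\mu)=\begin{cases}c_{\rm vol},&\mu\le\lambda,\\[2pt] \dfrac{a_{n-1}\mu+a_n}{2(a_{n-1}+a_n)-1},&\delta_n\le\mu\le\delta_{n-1},\ n\ge2,\\[8pt] 1,&\mu\ge p.\end{cases}$$

**Theorem B** (Buse–Pinsonnault). *Let $\mu>0$.*

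*(i) If $k=2p\ge10$, then*
$$w_k(M^1_\mu)=\begin{cases}c_{\rm vol},&\mu\le p-\sqrt k,\\ (\mu+p)/k,& p-\sqrt k\le\mu\le p,\\ 1,&\mu\ge p.\end{cases}$$

*(ii) If $k=2p+1\ge9$, put $\mu_0=\frac{p^3-2p^2+1-(p-1)\sqrt k}{p^2}$ and $\mu_1=\frac{p(p-1)}{p+1}$. Then*
$$w_k(M^1_\mu)=\begin{cases}c_{\rm vol},&\mu\le\mu_0,\\[2pt] \dfrac{p(\mu+p-1)}{(p-1)k},&\mu_0\le\mu\le\mu_1,\\[8pt] (\mu+p)/(2p),&\mu_1\le\mu\le p,\\ 1,&\mu\ge p.\end{cases}$$

*(iii) $w_8(M^1_\mu)$ is the minimum of $c_{\rm vol}$, $\frac{6\mu+6}{17}$, and the following numbers for $n\in\mathbb Z\setminus\{0\}$:*
$$u_1(\mu,n)=\frac{(8n^2+2n)\mu+12n^2-n}{32n^2-1},\qquad u_2(\mu,n)=\frac{(8n^2+8n+1)\mu+12n^2+8n}{32n^2+24n},$$
$$u_3(\mu,n)=\frac{(8n^2+14n+6)\mu+12n^2+17n+6}{32n^2+48n+17}.$$
*It equals $c_{\rm vol}$ exactly when $\mu=\frac12$ or $\mu=\frac{8n^2-8n+1}{16n^2}$ for some $n\in\mathbb Z\setminus\{0\}$.*

In the arXiv numbering of [BP], Theorem A is Theorem 1.1 together with its explicit form, Proposition 3.7. The third-order recurrence used there is the difference of two consecutive instances of ours. Theorem B contains Theorems 1.4 and 1.6 and Corollary 1.5.

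### Previous proofs

Building on McDuff and Polterovich [MP], Biran [Bi] expressed $w_k$ as an infimum over the solutions of a Diophantine system in $k+2$ unknowns. Buse and Pinsonnault quote this result and observe that it gives no explicit formula, since the general solution of the system is unknown.

They use instead the description of the symplectic cone and of the action of the diffeomorphism group on it, and they follow the Cremona reduction algorithm through its branches. For Theorem A(ii) the number of steps is unbounded, and they control it with a three-dimensional linear dynamical system. For Theorem B(iii) they parametrize exceptional classes by the $E_8$ lattice.

Dionne and Roth [DR] obtained the product case by another route. They study the nef and effective cones of very general blow-ups of $\mathbb P^1\times\mathbb P^1$ and then apply Biran's theorem. For even $k$ they use an automorphism of infinite order and its eigenvectors. Their method also computes Seshadri constants, which ours does not. The obstructing curves for the product had appeared earlier in work of Syzdek [Sy].

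### What is new

The formulas are known, and the contribution here is the proof. We evaluate Biran's infimum directly, using only algebra with quadratic polynomials. The proof needs no reduction algorithm, facts about the diffeomorphism group, nef cones, eigenvectors or root lattices. Sections 2–4 prove Theorem A and, with no extra work, Theorem B(i). Sections 5 and 6 finish Theorem B.

Some ingredients are familiar. That obstructing classes have nearly equal multiplicities is a standard observation, used in [MS, §2] and, for $k=8$, in [BP]. Vieta jumping is the classical descent for Markov-type equations. The substitution in Section 5 is the numerical form of an elementary transformation of a ruled surface at all $k$ points. For even $k$, its composition with the exchange of factors is the automorphism of [DR]. Everything we use except Biran's criterion is proved below.

## 2. Biran's criterion and two identities

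A *solution of type* $\tau\in\{0,1\}$ is a tuple $(a,b;m_1,\dots,m_k)$ with $a,m_i\in\mathbb Z_{\ge0}$ and $b\in\mathbb Z+\tau a/2$ such that
$$\sum m_i=N:=2a+2b-1,\qquad \sum m_i^2=2ab+1. \tag{1}$$
If $a=0$, then $N=b=1$. If $a\ge1$, then $b\ge-\frac12$. So the integer $b+\tau a/2$ is always nonnegative.

**Biran's criterion** ([Bi, Theorem 6.1.A] for $\tau=0$; [Sch, §3.2] for $\tau=1$).
$$w_k(M^\tau_\mu)=\min\Big\{c_{\rm vol},\ \inf\frac{a\nu+b}{N}\Big\}, \tag{2}$$
*where the infimum is over the solutions of type $\tau$ with $N>0$.*

The sources use the variables $n_1=a$ and $n_2=b+\tau a/2$.

By (2), $w_k$ is an infimum of concave functions of $\nu$, so it is concave. The solutions with $a=0$ give exactly the bound $w_k\le1$.

Consider a pair $(\nu,c)$ with $c>0$ and $kc^2\le2\nu$. A solution *obstructs* this pair if $a\nu+b<Nc$. Such a pair is *$\tau$-admissible* if no solution of type $\tau$ obstructs it. Thus $w_k(M^\tau_\mu)$ is the largest $c$ for which $(\nu,c)$ is $\tau$-admissible. (The only solution with $N=0$ is $(1,-\frac12;0,\dots,0)$, of type 1, and it merely requires $\mu\ge0$.)

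Expanding the squares and using (1) gives two identities:
$$2a(a\nu+b-Nc)=a^2(2\nu-kc^2)+\sum_i(m_i-ac)^2-1, \tag{3}$$
$$\Delta:=N^2-2kab=k-\sum_{i<j}(m_i-m_j)^2. \tag{4}$$

**Lemma 1.** *If a solution obstructs $(\nu,c)$, then $\Delta>0$. If also $c\le1$, then $a\ge1$ and*
$$a^2(2\nu-kc^2)+\sum_i(m_i-ac)^2<1. \tag{5}$$

*Proof.* If $a=0$, then $\Delta=1$, and obstruction means $c>1$. If $a\ge1$, then (5) follows from (3). In that case the quadratic $kat^2-2Nt+2b$ is negative at $t=c$, so its discriminant $4\Delta$ is positive. ∎

**Lemma 2.** *Let $a\in\mathbb Z_{\ge0}$ and $b\in\mathbb Z+\tau a/2$ satisfy $N\ge0$ and $\Delta>0$. Then $(a,b)$ extends to a solution if and only if one of the following holds:*

- *$\Delta=k$ and $N\equiv0\pmod k$;*
- *$\Delta=1$ and $N\equiv\pm1\pmod k$.*

*Proof.* Take a solution. If all $m_i$ are equal, the first alternative holds by (4). Otherwise exactly $r$ entries are maximal, for some $1\le r\le k-1$. Since $\Delta$ is a positive integer,
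$$k-1\ \ge\ \sum_{i<j}(m_i-m_j)^2\ \ge\ r(k-r)\ \ge\ k-1.$$
So $\Delta=1$, $r\in\{1,k-1\}$, and every other entry is one less than the maximum. Hence $N\equiv\pm1\pmod k$.

Conversely, write $N=km+\varepsilon$ with $\varepsilon\in\{0,\pm1\}$. The vector $(m,\dots,m,m+\varepsilon)$ is nonnegative and has sum $N$. It also satisfies
$$k\sum m_i^2=N^2+(k-1)\varepsilon^2=N^2+k-\Delta=k(2ab+1).\qquad∎$$

## 3. Proof of Theorems A(i) and B(i)

In both cases $k\ge9$, $k+\tau$ is odd, and $\nu>\frac12$. Put
$$\nu_0=\tfrac12(\sqrt k-1)^2,\qquad \nu_1=\tfrac12(k+1).$$

**For $\nu\le\nu_0$ we have $w_k=c_{\rm vol}$.** Let $c=c_{\rm vol}$, and put
$$x=c\sqrt k=\sqrt{2\nu},\qquad y=(1-c)\sqrt k.$$
Then $x,y\ge1$ and $x+y=\sqrt k\ge3$. Since $(x-1)(y-1)\ge0$, we have
$$xy-2\ge x+y-3\ge0.$$
Suppose a solution obstructs $(\nu,c)$. By Lemma 1 and Cauchy–Schwarz, $a\ge1$ and $N=kac+e\sqrt k$ with $|e|<1$. Substituting $2\nu=kc^2$ and $2b=N+1-2a$ gives
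$$\begin{aligned}2(a\nu+b-Nc)&=akc^2+1-2a+(1-2c)N\\&=a(xy-2)+1+(y-x)e\\&\ge x+y-2-|x-y|\\&=2\min(x,y)-2\ \ge\ 0,\end{aligned}$$
a contradiction.

**For $\nu\ge\nu_1$ we have $w_k=1$.** For $c=1$ we have $2\nu-kc^2\ge1$, so (5) is impossible.

**On $[\nu_0,\nu_1]$ the function $w_k$ is affine.** By concavity, its graph lies on or above the chord from $(\nu_0,1-1/\sqrt k)$ to $(\nu_1,1)$. This chord has equation
$$c=\frac{\nu+(k-1)/2}{k}.$$
The same expression is the upper bound given by $(1,\frac{k-1}2;1,\dots,1)$, which is a solution of type $\tau$ because $k+\tau$ is odd.

Substituting $\nu=\mu+\tau/2$ gives both formulas. ∎

## 4. Proof of Theorem A(ii)

Here $\tau=0$, $\nu=\mu\ge1$, and $k=2p$ with $p\ge4$. Since $N$ is odd, so is $\Delta$. By Lemmas 1 and 2, every obstructing solution therefore has $\Delta=1$. This equation reads
$$(a+b)(a+b-1)=pab, \tag{6}$$
or equivalently
$$b^2-\big((p-2)a+1\big)b+a(a-1)=0. \tag{7}$$
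The system (1) is symmetric in $a$ and $b$. As $\mu\ge1$, the order $a\le b$ gives the stronger bound, so we need only consider pairs with $0\le a\le b$ and $b\ge1$.

**The pairs of this kind satisfying (6) are exactly the $(a_{n-1},a_n)$ with $n\ge1$.** The sequence $a_n$ increases strictly, since by induction $a_{n+1}-a_n\ge a_n-a_{n-1}+1$. The pair $(a_0,a_1)$ satisfies (6). If $(a_{n-1},a_n)$ does, then by symmetry (7) with $a=a_n$ has the root $a_{n-1}$. By the recurrence, its other root is $a_{n+1}$. So all consecutive pairs satisfy (6), and the product of the roots gives
$$a_{n-1}a_{n+1}=a_n(a_n-1). \tag{8}$$

For the converse, use induction on $a+b$. If $a=0$, then $b=1$. Otherwise the second root $b'=a(a-1)/b$ of (7) is an integer, because the sum of the roots is, and $0\le b'<a$. By induction $(b',a)=(a_{n-1},a_n)$ for some $n$, and then $b=a_{n+1}$.

**Each of these pairs extends to a solution.** Put $N_n=2(a_{n-1}+a_n)-1$. Then $N_1=1$, and the recurrence gives $N_n+N_{n+1}=ka_n$. So $N_n\equiv\pm1\pmod k$, and Lemma 2 applies. Therefore
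$$w_k=\min\Big\{c_{\rm vol},\ \inf_{n\ge1}\ell_n\Big\},\qquad \ell_n=\frac{a_{n-1}\mu+a_n}{N_n}.$$
Note that $\ell_1=1$.

**The lines $\ell_n$ lie below $c_{\rm vol}$ on disjoint, adjacent intervals.** Write $\mu=pc^2$, so that $c=c_{\rm vol}$. Equation (6) says $pa_{n-1}a_n=\gamma_{n-1}(\gamma_{n-1}-1)$, and $N_n=2\gamma_{n-1}-1$. Hence
$$a_nN_n(\ell_n-c)=\big(\gamma_{n-1}c-a_n\big)\big((\gamma_{n-1}-1)c-a_n\big).$$
Put $c_0=\infty$ and, for $n\ge1$,
$$c_n:=\frac{a_n}{\gamma_{n-1}}=\frac{a_{n+1}}{\gamma_n-1}.$$
The two expressions agree by (8). They show that $c_n<c_{n-1}$, and that $\ell_n<c$ exactly when $c_n<c<c_{n-1}$. Multiplying them and using (6) gives
$$pc_n^2=\frac{pa_na_{n+1}}{\gamma_{n-1}(\gamma_n-1)}=\frac{\gamma_n}{\gamma_{n-1}}=\delta_n.$$
Thus, with $\delta_0=\infty$, the $\delta_n$ decrease strictly and
$$\ell_n<c_{\rm vol}\iff\delta_n<\mu<\delta_{n-1},$$
with equality $\ell_n=c_{\rm vol}$ at the finite endpoints. So $w_k=\ell_n$ for $\delta_n\le\mu\le\delta_{n-1}$, and $w_k=c_{\rm vol}$ for $\mu\le\delta:=\lim\delta_n$.

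Finally, the $\gamma_n$ increase to infinity and satisfy $\gamma_{n+1}+\gamma_{n-1}=(p-2)\gamma_n+2$. Dividing by $\gamma_n$ and taking the limit gives $\delta+1/\delta=p-2$. Since $\delta\ge1$, we get $\delta=\lambda$. ∎

This completes the proof of Theorem A.

## 5. Proof of Theorem B(ii)

Let $k=2p+1\ge9$. This case is Theorem A(i) in different coordinates.

**Lemma 3.** *For $0<c<1$, the pair $(\nu,c)$ is $1$-admissible if and only if*
$$(\nu',c')=\big(\nu+\tfrac k2-kc,\ 1-c\big)$$
*is $0$-admissible.*

*Proof.* The substitution is an involution and preserves $2\nu-kc^2$. Suppose a solution of either type obstructs $(\nu,c)$. By Lemma 1, $a\ge1$ and $|m_i-ac|<1$, so $0\le m_i\le a$. Put
$$m_i'=a-m_i,\qquad b'=b+\tfrac{ka}2-N.$$
Then $\sum m_i'=2a+2b'-1$ and $\sum (m_i')^2=2ab'+1$. As $k$ is odd, $(a,b';m_1',\dots,m_k')$ is a solution of the opposite type. The right side of (3) is unchanged, so this solution obstructs $(\nu',c')$. ∎

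Next, a pair $(\nu',c')$ with $c'>0$ and $k(c')^2\le2\nu'$ is $0$-admissible exactly when
$$c'\le1,\qquad kc'\le\nu'+p,\qquad c'\le\nu',\qquad kc'\le p\nu'+1. \tag{9}$$
These conditions are necessary, by the solutions with $(a,b)=(0,1),(1,p),(1,0),(p,1)$. For $\nu'\ge1$ they are sufficient by Theorem A(i). The case $\nu'\le1$ follows by exchanging $a$ and $b$, which replaces $(\nu',c')$ by $(1/\nu',c'/\nu')$.

Now substitute $\nu'=\mu+p+1-kc$ and $c'=1-c$. The first two conditions in (9) become $c\ge0$ and $\mu\ge0$. The last two become
$$c\le g:=\frac{\mu+p}{2p},\qquad c\le f:=\frac{p(\mu+p-1)}{(p-1)k}.$$
Since $w_k\le1$, Lemma 3 gives
$$w_k(M^1_\mu)=\min\{c_{\rm vol},f,g,1\}.$$

It remains to locate the break points. The slopes of $f,g,1$ decrease in that order. We have $f=g$ at $\mu_1$, and $g=1$ at $p>\mu_1$. So $\min\{f,g,1\}$ equals $f$, $g$ and $1$ successively, changing at $\mu_1$ and $p$.

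Writing $\mu=(kc_{\rm vol}^2-1)/2$ and solving two quadratic inequalities gives
$$f\le c_{\rm vol}\iff 1-\frac2{k-\sqrt k}\le c_{\rm vol}\le1-\frac2{k+\sqrt k},$$
$$g\le c_{\rm vol}\iff 1-\frac2k\le c_{\rm vol}\le1.$$
These intervals overlap. Hence $\min\{f,g,1\}\le c_{\rm vol}$ exactly when
$$c_{\rm vol}\ge1-\frac2{k-\sqrt k}=\frac{p-1-1/\sqrt k}{p},$$
that is, when $\mu\ge\mu_0$. At $\mu_0$ we have $f=c_{\rm vol}<g$, so $\mu_0<\mu_1$. ∎

## 6. Proof of Theorem B(iii)

Let $k=8$ and $\tau=1$, and put $s=4a-N$. Since $2b=N+1-2a$,
$$\Delta=s^2-8a.$$
The type condition $2b\equiv a\pmod2$ says that $a$ and $N$ have opposite parity. So the two alternatives of Lemma 2 become:

- $\Delta=8$, $a$ is odd, and $s\equiv4\pmod 8$;
- $\Delta=1$, $a$ is even, and $s\equiv\pm1\pmod8$.

For each such $s$, the number $a=(s^2-\Delta)/8$ is a nonnegative integer of the required parity. With $n\in\mathbb Z$, the possibilities are:

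| $s$ | $a$ | $N=4a-s$ | $b+\frac a2=\frac{N+1-a}2$ |
|---|---|---|---|
| $8n+1$ | $8n^2+2n$ | $32n^2-1$ | $12n^2-n$ |
| $8n+4$ | $8n^2+8n+1$ | $32n^2+24n$ | $12n^2+8n$ |
| $8n+7$ | $8n^2+14n+6$ | $32n^2+48n+17$ | $12n^2+17n+6$ |

We have $N>0$ except for $s=1$ and $s=4$, which we discard. By Lemmas 1 and 2, the remaining entries extend to solutions and account for all obstructing ones. Their bounds $(a\nu+b)/N$ are $u_1,u_2,u_3$ for $n\ne0$, together with $u_3(\mu,0)=\frac{6\mu+6}{17}$.

To see when they lie below $c_{\rm vol}$, put $h=\frac12-c_{\rm vol}$. Then
$$2(a\nu+b-Nc_{\rm vol})=8ah^2-2sh+1=(sh-1)^2-\Delta h^2.$$
So the bound indexed by $s$ is below $c_{\rm vol}$ exactly when $h\ne0$ and $|1/h-s|<\sqrt\Delta$. For a given $\mu$ this holds for only finitely many $s$. The minimum in the theorem is therefore attained, and it equals $w_8$ by (2).

For the three rows of the table, the intervals for $1/h$ are
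$$(8n,\,8n+2),\qquad(8n+4-\sqrt8,\ 8n+4+\sqrt8),\qquad(8n+6,\,8n+8).$$
Their union is $(8n,8n+8)$. The two discarded intervals together form $(0,4+\sqrt8)$, which corresponds to $\mu<0$ and so never occurs. Hence $w_8=c_{\rm vol}$ exactly when $h=0$ or $h=1/(8n)$ with $n\ne0$. Since $\mu=\frac12-4h+4h^2$, these are the values $\mu=\frac12$ and $\mu=\frac{8n^2-8n+1}{16n^2}$. ∎
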